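\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf1}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Err}{\mathcal E}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\mm}{\mathbf m}
\title{Fixed-endpoint singular series at every even separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We evaluate the sum of the Hardy--Littlewood singular series $\Sg$ over
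the $k$-tuples with least element $0$ and greatest element $h$, for every
fixed $k\ge3$ and all large even $h$. For triples the result is
\[
\sum_{1\le a<h}\Sg(\{0,a,h\})
=\Sg(\{0,h\})\Big(h-\log h+O\big((\log\log h)^2(\log\log\log h)^2\big)\Big),
\]
and the remainder in the bracket is $\Omega_\pm(\log\log h)$. The
logarithmic term was previously known for $k=3$ and $h=3\cdot2^j$, with
remainder $O((\log h)^{8/9+\varepsilon})$. The main tool is a trilinear
estimate for Kloosterman fractions whose numerator is far larger than
their denominator.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}
The prime tuples conjecture of Hardy and Littlewood \cite{HL} attaches to
a finite set $\mathcal H$ of integers the singular series
\[
\Sg(\mathcal H)=\prod_p\left(1-\frac{\nu_p(\mathcal H)}p\right)
\left(1-\frac1p\right)^{-\#\mathcal H},
\]
in which $\nu_p(\mathcal H)$ counts the distinct residues of $\mathcal H$
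modulo $p$. For $k\ge3$ and even $h$ put $\Sigma(h)=\Sg(\{0,h\})$ and
\[
A_k(h)=\sum_{0<a_1<\dots<a_{k-2}<h}\Sg(\{0,a_1,\dots,a_{k-2},h\})
=\Sigma(h)\frac{h^{k-2}}{(k-2)!}+R_k(h).
\]
These sums arise when consecutive primes at distance $h$ are counted by
inclusion--exclusion. Odlyzko, Rubinstein and Wolf \cite[Theorem~3]{ORW}
proved that $R_k(h)\ll_k h^{k-2}/\log\log h$. See also Feng and Wu
\cite{FW}. Goldston and Ledoan \cite[\S5]{GL} announce the bound
$R_k(h)\ll_{k,\varepsilon}h^{k-3+\varepsilon}$. They note that the
computations in \cite{ORW} suggest $R_k(h)\ll_k\Sigma(h)h^{k-3}\log h$,
and they raise the possibility of an asymptotic formula for $R_k(h)$.
When all $k$ shifts vary, such a formula is due to Montgomery and
Soundararajan \cite{MS}. With fixed endpoints, the only case we know of
is the theorem of U\u{g}urdo\u{g}an \cite{U}, which states that
\[
A_3(h)=\Sigma(h)(h-\log h)+O\big((\log h)^{8/9}(\log\log h)^{5/2}\big)
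\qquad(h=3\cdot2^j).
\]

We obtain the asymptotic formula for all even $h$ and all $k$, with a
remainder that is a power of $\log\log h$. Throughout, $h$ is even and
sufficiently large, and
\[
L=\log\log h,\qquad \ell=\log L .
\]
Implied constants may depend on $\varepsilon$ where it occurs, and on
the length of the tuple. Otherwise they are absolute. Define $\Err(h)$ by
\[
A_3(h)=\Sigma(h)\big(h-\log h+\Err(h)\big).
\]

\begin{theorem}\label{th:main}
As $h\to\infty$ through the even integers,
\[
\Err(h)\ll(\log\log h)^2(\log\log\log h)^2 .
\]
\end{theorem}

\begin{theorem}\label{th:k}
For each fixed $k\ge3$,
\[
A_k(h)=\Sigma(h)\frac{h^{k-3}}{(k-2)!}
\left(h-\binom{k-1}2\log h+O(L^2\ell^2)\right).
\]
More precisely, with $\gamma$ denoting Euler's constant, the last term in
the bracket is
\[
(k-2)\Err(h)+\binom{k-2}2(1-\gamma-\log2\pi)+O(h^{-1/4+\varepsilon}).
\]
\end{theorem}

\begin{theorem}\label{th:omega}
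As $h\to\infty$ through the even integers,
\[
\limsup\frac{\Err(h)}{\log\log h}\ge\exp(\gamma),\qquad
\liminf\frac{\Err(h)}{\log\log h}\le-\exp(\gamma).
\]
\end{theorem}

Theorem~\ref{th:k} proves the bound suggested by the data of \cite{ORW}
and answers the question of Goldston and Ledoan. By
Theorems~\ref{th:main} and~\ref{th:omega}, the best exponent of
$\log\log h$ in the remainder lies between $1$ and $2$. We expect it to
be $1$, but we do not prove this. A factor $L^2$ enters in
Section~\ref{sec:sum} from two families of divisors that we bound
trivially: those with only small prime factors, and those with
essentially two large ones.

The use of Popoviciu's formula in Section~\ref{sec:prelim} and the
treatment of large divisors in Section~\ref{sec:large} are adapted from
\cite[\S\S2--3]{U}. The remaining divisors are handled by
Proposition~\ref{prop:tri}, which takes the place of the Vinogradov-type
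and bilinear estimates of \cite{U}. Its proof combines the counting of
pairs behind Gallagher's larger sieve \cite{Ga} with high moments of sums
of reciprocals, as used by Karatsuba \cite{Ka} and by Bourgain and Garaev
\cite{BG}. These moments are taken over a random list of products of
primes with a small common multiple. Lists of this kind also appear in
\cite[\S4]{OA}. Theorem~\ref{th:omega} comes from averaging over a
progression, a device of Erd\H os and Shapiro \cite{ES}.
Theorem~\ref{th:k} is deduced from Theorem~\ref{th:main} by the methods
of \cite{MV,MS}.

\section{Arithmetic preliminaries and the sawtooth sum}\label{sec:prelim}
We write $\e(y)=\exp(2\pi iy)$, and $n\sim N$ stands for $N<n\le2N$. In a
fraction $b\bar n/m$ the inverse is taken modulo $m$. As usual $\tau$ is
the divisor function and $\|y\|$ is the distance from $y$ to
$\mathbb Z$. Until Section~\ref{sec:k} the letter $k$ is a free index.

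Let $\psi(y)=\{y\}-\frac12$ for $y\notin\mathbb Z$ and $\psi(y)=0$ for
$y\in\mathbb Z$. This function is odd, and
\begin{equation}\label{eq:dist}
\sum_{r\bmod n}\psi(y+r/n)=\psi(ny).
\end{equation}
For finitely many weights $b_n\ge0$, real numbers $y_n$ and any $H\ge1$,
\begin{equation}\label{eq:ET}
\sum_nb_n\psi(y_n)\ll\frac1H\sum_nb_n
+\sum_{1\le\nu\le H}\frac1\nu\Big|\sum_nb_n\e(\nu y_n)\Big|.
\end{equation}
For equal weights this is the Erd\H os--Tur\'an inequality combined with
Koksma's \cite[Ch.~2, Theorems~2.5 and~5.1]{KN}. The general case follows
by repeating points and by continuity. Completion and Weil's bound
\cite[Corollary~11.12 and \S12.2]{IK} give, for every interval $I$,
\begin{equation}\label{eq:weil}
\sum_{\substack{n\in I\\(n,m)=1}}\e(b\bar n/m)
\ll|I|\frac{(b,m)}m+m^{1/2+\varepsilon}(b,m)^{1/2}.
\end{equation}

For a prime $p$ put
\[
w_p=\frac p{(p-1)(p-2)}\quad(p\nmid h),\qquad
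w_p=\frac p{2(p-1)^2}\quad(p\mid h),\qquad c_p=1-\frac{2w_p}p,
\]
so that $0\le c_p\le1$ and $c_p+w_p\le p/(p-1)$. In both cases the factor
at $p$ of $\Sg(\{0,a,h\})/\Sigma(h)$ equals
$c_p+w_p\one_{p\mid a}+w_p\one_{p\mid h-a}$. Hence, for $0<a<h$,
\begin{equation}\label{eq:expand}
\frac{\Sg(\{0,a,h\})}{\Sigma(h)}=\sum_{d\mid a,\ e\mid h-a}\Lambda(de),
\qquad
\Lambda(n)=\Lambda_h(n)=\mu^2(n)\prod_{p\mid n}w_p\prod_{p\nmid n}c_p .
\end{equation}
Sums weighted by $\Lambda(de)$ are always taken over coprime squarefree
$d,e$.

Let $\lambda$ be the multiplicative function supported on squarefree
integers with $\lambda(2)=1$ and $\lambda(p)=p/((p-1)(p-2))$ for $p\ge3$.
Then $0\le\Lambda\le\lambda$. Since $p\lambda(p)=1+O(1/p)$, the function
$n\lambda(n)$ has bounded mean values, and
\begin{equation}\label{eq:lambda}
\sum_{n\sim N}\lambda(n)\ll1,\qquad\lambda(n)\ll n^{-1+\varepsilon}.
\end{equation}
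The primes dividing $h$ will enter through
\[
\Pi_\sigma=\prod_{p\mid h}(1+p^{\sigma-1}),\qquad
\Theta(h)=\prod_{p\mid h}\Big(1+\frac1p\Big)\cdot
\Big(1+\sum_{p\mid h}\frac{\log p}p\Big).
\]
Treating $p\le\log h$ and $p>\log h$ separately gives $\Pi_{1/L}\ll L$
and $\Theta(h)\ll L^2$. Also $\Pi_{1/4}\le\tau(h)\ll h^\varepsilon$.

\begin{lemma}\label{lem:conv}
For each squarefree $m$ there is a function $v_m$, supported on integers
coprime to $m$, such that $\Lambda(mn)=\sum_{ak=n}v_m(a)/k$ whenever
$(n,m)=1$. For $0\le\sigma\le1/4$ it satisfies
\[
\sum_a|v_m(a)|a^\sigma\ll\lambda(m)\Pi_\sigma,\qquad
0\le\sum_av_m(a)\le\lambda(m).
\]
\end{lemma}
\begin{proof}
Define $v_m$ by
\[
\sum_av_m(a)a^{-s}=\prod_{p\mid m}w_p
\prod_{p\nmid m}(c_p+w_pp^{-s})(1-p^{-1-s}).
\]
The factor at $p\nmid m$ is
$c_p+(w_p-c_p/p)p^{-s}-w_pp^{-1-2s}$, and
$|w_p-c_p/p|\le\one_{p\mid h}/p+O(p^{-2})$. This gives the first bound.
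At $s=0$ the factor lies in $[0,1]$, which gives the second.
\end{proof}

\begin{lemma}\label{lem:saw}
We have
\[
\Err(h)=-2\sum_{d,e\le h}\Lambda(de)\psi(h\bar e/d)+O(\Theta(h)).
\]
\end{lemma}
\begin{proof}
For coprime $d,e$, Popoviciu's formula \cite[Theorem~1.5]{BR} says that
$dx+ey=h$ has $1+h/(de)-\{h\bar e/d\}-\{h\bar d/e\}$ solutions with
$x,y\ge0$. Removing those with $xy=0$, the number of $0<a<h$ with
$d\mid a$ and $e\mid h-a$ is
\[
\frac h{de}-\psi(h\bar e/d)-\psi(h\bar d/e)
-\tfrac12\one_{d\mid h}-\tfrac12\one_{e\mid h}.
\]
Multiply by $\Lambda(de)$ and sum over $d,e\le h$. The complete sum
$\sum_{d,e}\Lambda(de)/(de)$ is $\prod_p(c_p+2w_p/p)=1$, and its tail is
$O(1/h)$ by \eqref{eq:lambda}. By \eqref{eq:expand} and symmetry,
\[
\frac{A_3(h)}{\Sigma(h)}=h-\sum_{e\le h}f(e)
-2\sum_{d,e\le h}\Lambda(de)\psi(h\bar e/d)+O(1),
\qquad f(e)=\sum_{d\mid h}\Lambda(de).
\]
Here $f(e)=\sum_{ak=e}u(a)/k$, where
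\[
\sum_au(a)a^{-s}=\prod_p(c_p+w_p\one_{p\mid h}+w_pp^{-s})(1-p^{-1-s}).
\]
Every factor equals $1$ at $s=0$. Up to $O(p^{-2})$, its coefficients at
$1,p^{-s},p^{-2s}$ are $1,0,0$ if $p\nmid h$, and
$1+\frac1{2p},-\frac1{2p},0$ if $p\mid h$. Thus $\sum_au(a)=1$ and
$\sum_a|u(a)|\log2a\ll\Theta(h)$. Since
$\sum_{k\le h/a}1/k=\log h+O(\log2a)$ for all $a\ge1$, we get
$\sum_{e\le h}f(e)=\log h+O(\Theta(h))$.
\end{proof}

\section{Removing the large divisors}\label{sec:large}
The first lemma holds for every even $h\ge2$.

\begin{lemma}\label{lem:row}
Let $d$ be squarefree, let $I\subset(E,2E]$ be an interval, and let
$0<\sigma\le1/4$. Then
\[
\sum_{e\in I}\Lambda(de)\psi(h\bar e/d)
\ll\lambda(d)\Pi_\sigma(d^{2/3}/E)^\sigma .
\]
\end{lemma}
\begin{proof}
If $(b,m)=1$, the sum of $\psi(b\bar k/m)$ over a full set of units
vanishes, because $\psi$ is odd. Over a shorter interval it is
$O(m^{1/2+\varepsilon})$, by \eqref{eq:ET} with $H=m$ and
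\eqref{eq:weil}. For an arbitrary integer $b$, take $m=d/(b,d)$ and
detect coprimality with $(b,d)$ by M\"obius inversion. This shows that
the sum of $\psi(b\bar k/d)$ over the $k$ coprime to $d$ in any interval
is $O(d^{2/3})$.

Now write $e=ak$ by Lemma~\ref{lem:conv}. By partial summation or
trivially, the sum over $k$ with weight $1/k$ is
$\ll\min(1,ad^{2/3}/E)\le(ad^{2/3}/E)^\sigma$. Sum this against
$|v_d(a)|$.
\end{proof}

\begin{lemma}\label{lem:large}
For $h^{1/30}\le T\le h^{1/20}$,
\[
\sum_{T<d\le h}\ \sum_{e\le h}\Lambda(de)\psi(h\bar e/d)\ll\Theta(h).
\]
\end{lemma}
\begin{proof}
Cover $(T,h]$ by the intervals $I_D=(D,\min(2D,h)]$ with $D=2^iT$. Below,
$c$ denotes various positive absolute constants. By Lemma~\ref{lem:row}
with $\sigma=1/4$, the terms with $d\in I_D$ and $e>D^{3/4}$ contribute
$\ll\Pi_{1/4}D^{-1/48}\ll h^{-c}$.

Fix a squarefree $e\le D^{3/4}$. By Lemma~\ref{lem:conv} and the
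reciprocity law $\bar e/d+\bar d/e\equiv1/(de)\pmod1$, the sum over
$d\in I_D$ is
\begin{equation}\label{eq:flip}
\sum_av_e(a)\sum_{\substack{0\le r<e\\(r,e)=1}}\
\sum_{\substack{k\equiv r\bmod e\\ak\in I_D}}
\frac1k\,\psi\Big(\frac h{aek}-\frac{h\,\overline{ar}}e\Big).
\end{equation}

Suppose first that $D\le h^{11/20}$. The terms with $a>D^{1/8}$ give
$O(\lambda(e)h^{-c})$ by Lemma~\ref{lem:conv}. For the others put
$k=en+r$ and $R=D/(ae)\ge h^{1/240}$, so that $n+r/e\sim R$. For
$1\le\nu\le h$, the $i$th derivative of $\nu h/(aek)$ with respect to $n$
has order $GR^{-i}$, where $G=\nu h/(eD)$ lies between $h^{3/80}$ and
$h^2$. For such a phase and fixed $i\ge3$, van der Corput's estimate
\cite[Theorem~2.9]{GK} bounds the exponential sum over any subinterval by
$O(R(GR^{-i})^{1/(2^i-2)}+R/G)$. With $i=500$ this is $O(Rh^{-c})$. By
\eqref{eq:ET} and partial summation, the innermost sum in \eqref{eq:flip}
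is $O(h^{-c}/e)$. So \eqref{eq:flip} is $O(\lambda(e)h^{-c})$.

Now let $D>h^{11/20}$. As a function of real $k$, the summand has
supremum and total variation $\ll(a/D)(1+h/(eD))$. Replace each innermost
sum by $1/e$ times the corresponding integral. After summation over $r$
the error is $\ll\min(1,a(e/D+h/D^2))$, since the sums and the integrals
are also $O(1)$ in total. Lemma~\ref{lem:conv} with $\sigma=1/4$ shows
that \eqref{eq:flip} equals
\[
\sum_av_e(a)\int_{I_D}m_e(h/t)\frac{dt}t+O(\lambda(e)h^{-c}),\qquad
m_e(y)=\frac1e\sum_{\substack{r\bmod e\\(r,e)=1}}
\psi\Big(\frac{y-hr}e\Big).
\]
Write $e=ge'$ with $g=(e,h)$. The points $hr/e$ cover each reduced
fraction of denominator $e'$ exactly $\varphi(g)$ times. Hence
\eqref{eq:dist} gives
\[
m_e(y)=\frac{\varphi(g)}e\sum_{b\mid e'}\mu(b)\,\psi\Big(\frac y{gb}\Big).
\]
For fixed $e$ the intervals $I_D$ in question fill an interval $(t_0,h]$,
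and
\[
\int_{t_0}^h\psi\Big(\frac h{gbt}\Big)\frac{dt}t
=\int_{1/(gb)}^{h/(gbt_0)}\psi(s)\frac{ds}s\ll\log(2gb),
\]
because $\psi$ has a bounded primitive. The integrals therefore
contribute
\[
\ll\sum_{g\mid h}\sum_{e'\ge1}\lambda(g)\lambda(e')
\frac{\tau(e')\log(2ge')}{e'}\ll\sum_{g\mid h}\lambda(g)\log2g\ll\Theta(h).
\]
The errors, summed over $D$ and $e$, are $O(1)$.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $h^{1/30}\le T\le h^{1/20}$ and $3L\ell\le\log Z\le4L\ell$. Then
\begin{equation}\label{eq:S}
\Err(h)=-2S+O(\Theta(h)),\qquad
S=\sum_{d\le T}\ \sum_{e\le Zd}\Lambda(de)\psi(h\bar e/d).
\end{equation}
\end{proposition}
\begin{proof}
After Lemmas~\ref{lem:saw} and~\ref{lem:large} it remains to remove the
terms with $d\le T$ and $Zd<e\le h$. Apply Lemma~\ref{lem:row} with
$\sigma=1/L$ on dyadic ranges of $e$. The total is
$\ll\Pi_\sigma\sigma^{-1}Z^{-\sigma}\sum_d\lambda(d)d^{-\sigma/3}
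\ll L^3Z^{-1/L}\le1$.
\end{proof}

\section{Collisions at a varying prime}\label{sec:coll}
In this section and the next we fix an integer $x$ with $h\le x\le h^2$,
and a partition of the primes into \emph{left} and \emph{right} primes.
Write a squarefree $n$ as $de$, where $d$ is composed of left primes and
$e$ of right primes. Let $a(n)$ be the integer with
\[
0\le a(n)<n,\qquad a(n)\equiv x\pmod d,\qquad a(n)\equiv0\pmod e .
\]
Then $\theta(n)=a(n)/n$ is congruent to $x\bar e/d$ modulo $1$.

We also fix a squarefree $n_0$ and real numbers $P,Q\ge2$ with
\begin{equation}\label{eq:size}
4P^2n_0\le h .
\end{equation}
Let $\Pcal$ be a set of left primes $p\sim P$, and let $\Qcal$ be a set of
primes $q\sim Q$, none of them dividing $n_0$. Put $P'=P/\log P$ and
$Q'=Q/\log Q$. For $p\in\Pcal$ and squarefree $N$ coprime to $pn_0$,
define an integer $0\le y_p(N)<N$ by
$a(pn_0N)=a(pn_0)+pn_0\,y_p(N)$. Then
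\begin{equation}\label{eq:y}
0\le\theta(pn_0N)-\frac{y_p(N)}N<\frac1N,\qquad
pn_0\,y_p(N)\equiv a(N)-a(pn_0)\pmod N .
\end{equation}
In particular $y_p(N)\equiv y_p(N')\pmod{N'}$ when $N'\mid N$.

\begin{lemma}\label{lem:atom}
Let $N\le P$ be squarefree and coprime to $n_0$. For every $b$,
\[
\#\{p\in\Pcal:y_p(N)=b\}\ll P'N^{-1/2}\log h .
\]
\end{lemma}
\begin{proof}
By Dirichlet's approximation theorem there is an integer
$1\le s\le\sqrt N$ with $\|sb/N\|\le N^{-1/2}$. Put $n=n_0N$. If
$y_p(N)=b$, then $\|s\theta(pn)\|\le2N^{-1/2}$ by \eqref{eq:y}. Let $c$
be a residue of $s\,a(pn)$ modulo $pn$ of least absolute value. Then
\[
|c|\le4PnN^{-1/2},\qquad c\equiv s\,a(n)\pmod n .
\]
These conditions do not involve $p$, and they leave $O(PN^{-1/2})$ values
of $c$. We also have $|c|\le Pn<x$ by \eqref{eq:size}. So $p$ divides the
positive integer $sx-c\le h^3$. For each $c$ this allows
$O(\log h/\log P)$ primes $p$.
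\end{proof}

Put $\Delta=\min(Q^{3/4},(\log h)^2)$. Call a pair $(p,p')\in\Pcal^2$
\emph{bad} if $y_p(q)=y_{p'}(q)$ for more than $\Delta$ primes
$q\in\Qcal$.

\begin{lemma}\label{lem:bad}
Suppose that $\max(Q,\log h)\le U\le P^{1/22}$ and $\log U\le Q^{1/2}$.
Then there are $O(P'^2/U)$ bad pairs.
\end{lemma}
\begin{proof}
The hypotheses give $Q\ge L^2$, so $Q$ is large. Suppose first that
$\Delta=(\log h)^2$. Write $a=a(pn_0)$ and $a'=a(p'n_0)$. By
\eqref{eq:y}, a prime $q$ with $y_p(q)=y_{p'}(q)$ divides
\[
x(p'-p)-(ap'-a'p)\qquad\text{or}\qquad ap'-a'p,
\]
according as it is left or right. Let $p\ne p'$ and $p\nmid x$. The first
integer is nonzero because $|ap'-a'p|<4P^2n_0\le x$. The second is
nonzero because $p\nmid ap'$. Both are at most $h^3$ in absolute value,
so they have $O(\log h)$ prime factors, and the pair is not bad. This
leaves $O(P'\log h)=O(P'^2/U)$ pairs.

Suppose next that $\Delta=Q^{3/4}$. Take $j=\lceil10\log U/\log Q\rceil$.
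Then $j\le\Delta$ and $U^{10}\le Q^j\le U^{11}$, whence $(2Q)^j\le P$.
Count the triples $(p,p',N)$ in which $N$ is a product of $j$ distinct
primes of $\Qcal$ and $y_p(N)=y_{p'}(N)$. There are at most $(3Q/j)^j$
choices of $N$. By Lemma~\ref{lem:atom} each occurs in
$O(P'^2Q^{-j/2}\log h)$ triples. On the other hand, a bad pair occurs in
at least $(\Delta/j)^j$ triples. The number of bad pairs is therefore
\[
\ll P'^2(3Q^{-1/4})^j\log h\le P'^2Q^{-j/5}\log h\le P'^2/U.\qedhere
\]
\end{proof}

\section{A high moment over sampled products}\label{sec:tri}
Let $\rho_1,\dots,\rho_j$ be independent random primes. We suppose that
their ranges are disjoint from each other and from $\Qcal$, and that
$\rho_i\le R_i$. Let $K_1,\dots,K_j$ be positive integers, and put
\[
r=\rho_1\cdots\rho_j,\qquad B=K_1\cdots K_j,\qquad
M=R_1^{K_1}\cdots R_j^{K_j}.
\]
We assume that
\begin{gather}
(MQ\log h)^{100}\le P,\label{eq:hyp1}\\
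L+\log M\le Q^{1/100},\qquad B\ge L^{10},\label{eq:hyp2}
\end{gather}
and that one of the following holds.
\begin{itemize}
\item[(a)] $j=1$, and every value of $\rho_1$ exceeds $B$ and has
probability at most $1/B$.
\item[(b)] $\eta_1+\dots+\eta_j\le Q^{-99/100}$, where $\eta_i$ is the
largest probability of a value of $\rho_i$.
\end{itemize}
Draw independent copies $\rho_{i,1},\dots,\rho_{i,K_i}$ of each $\rho_i$.
For each of the $B$ indices $\mm=(m_1,\dots,m_j)$ with $1\le m_i\le K_i$,
put $r_\mm=\prod_i\rho_{i,m_i}$. Every $r_\mm$ has the same distribution
as $r$, and the $r_\mm$ have a common multiple not exceeding $M$. Let
$J_k$ be the proportion of tuples $(\mm_1,\dots,\mm_{2k})$ for which
\begin{equation}\label{eq:rel}
\frac1{r_{\mm_1}}+\dots+\frac1{r_{\mm_k}}
=\frac1{r_{\mm_{k+1}}}+\dots+\frac1{r_{\mm_{2k}}} .
\end{equation}

\begin{lemma}\label{lem:energy}
For $1\le k\le L$ we have $\Ex J_k\le(3k/B)^k+Q^{-99/100}$.
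\end{lemma}
\begin{proof}
Choose the indices uniformly and independently. In case (a) the
denominators are primes greater than $k$. So \eqref{eq:rel} forces every
prime on the right to occur on the left. Reveal the terms in order.
Whatever the earlier terms are, a term on the right repeats an earlier
index with probability at most $2k/B$. If it does not, its value occurs
on the left with probability at most $k/B$. Hence $\Ex J_k\le(3k/B)^k$.

In case (b), the last $k$ indices are a permutation of the first $k$ with
probability at most $(k/B)^k$. For any other tuple, the difference of the
two sides of \eqref{eq:rel} is the value at $X_{i,m}=1/\rho_{i,m}$ of a
nonzero polynomial. This polynomial is a linear form in each group of
variables $X_{i,1},\dots,X_{i,K_i}$. Such a polynomial vanishes with
probability at most $\eta_1+\dots+\eta_j$, by the Schwartz--Zippel
argument. Indeed, write it as $\sum_mX_{j,m}G_m$ and pick $m$ with
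$G_m\ne0$. By induction on $j$, the value of $G_m$ is zero with
probability at most $\eta_1+\dots+\eta_{j-1}$. If it is not zero and the
other variables are fixed, at most one value of $X_{j,m}$ gives a zero.
\end{proof}

\begin{proposition}\label{prop:tri}
Let $|\alpha_p|\le1$ and $|\beta(q,r)|\le1$, and let $I(q,r)$ be arbitrary
intervals. Under the assumptions above,
\[
\Ex\bigg[\one_{(r,n_0)=1}\sum_{q\in\Qcal}\beta(q,r)
\sum_{p\in\Pcal\cap I(q,r)}\alpha_p\,\e\big(\theta(pqrn_0)\big)\bigg]
\ll P'Q'\min(B,Q)^{-1/100}.
\]
The implied constant is absolute.
\end{proposition}
\begin{proof}
The expectation is unchanged if we replace $r$ by $r_\mm$ and average over
$\mm$. Fix the sample, and let $M_1\le M$ be the product of the distinct
sampled primes that do not divide $n_0$. Cut $(P,2P]$ into
$\lceil Q\rceil$ intervals of equal length, and replace each $I(q,r)$ by
the union of the pieces that it contains. By the Brun--Titchmarsh
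inequality this costs $O(P'Q'/Q)$.

Divide $\Pcal$ into at most $2QM$ nonempty classes $\Acal$, according to
the piece containing $p$ and the value of $y_p(M_1)$. For $r\mid M_1$,
\eqref{eq:y} and reciprocity give
\[
\theta(pqrn_0)\equiv\frac{y_p(q)\bar r}q+\frac{y_p(M_1)\bar q}r+O(1/Q)
\pmod1 .
\]
The second fraction is constant on each class. So for $p\in\Acal$ the
average over $\mm$ is $\alpha_pf_{\Acal,q}(y_p(q))+O(1/Q)$, where
\[
f_{\Acal,q}(c)=\frac1B\sum_\mm\beta_\mm\,\e(c\,\overline{r_\mm}/q)
\]
and the coefficients $|\beta_\mm|\le1$ depend on $\Acal$ and $q$ but not
on $c$. It now suffices to bound the expectation of
\[
\delta=\frac1{P'Q'}\sum_{\Acal}\sum_{q\in\Qcal}\sum_{c\bmod q}
n_{\Acal,q}(c)\,|f_{\Acal,q}(c)|,\qquad
n_{\Acal,q}(c)=\#\{p\in\Acal:y_p(q)=c\}.
\]

Let $1\le k\le L$. The numbers $n_{\Acal,q}(c)$ have total $O(P'Q')$. By
the inequalities of H\"older and Cauchy--Schwarz, with $C$ denoting
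absolute constants,
\[
\delta^{2k}\le\frac{C^kY_1Y_2}{(P'Q')^2},\qquad
Y_1=\sum_{\Acal,q,c}\frac{n_{\Acal,q}(c)^2}{|\Acal|},\qquad
Y_2=\sum_{\Acal,q,c}|\Acal|\,|f_{\Acal,q}(c)|^{2k}.
\]
Let $b_\Acal\le|\Acal|^2$ be the number of bad pairs in $\Acal^2$. By
\eqref{eq:hyp1} and \eqref{eq:hyp2}, Lemma~\ref{lem:bad} applies with
$U=MQ^3\log h$. Hence
\[
Y_1\le\sum_\Acal\frac{\Delta|\Acal|^2+Qb_\Acal}{|\Acal|}
\le\Delta|\Pcal|+Q\sum_\Acal b_\Acal^{1/2}
\ll\Delta P'+Q\Big(\frac{QMP'^2}U\Big)^{1/2}\ll\Delta P' .
\]
By orthogonality, $q^{-1}\sum_c|f_{\Acal,q}(c)|^{2k}$ is at most the
proportion of tuples for which \eqref{eq:rel} holds modulo $q$. If
\eqref{eq:rel} fails over the rationals, the difference of its sides has
a nonzero numerator of size at most $kM$. This numerator has at most
$\log(kM)/\log Q$ prime factors in $\Qcal$, and $\log(kM)\le Q^{1/100}$
by \eqref{eq:hyp2}. Thus
\[
Y_2\ll P'Q\Big(Q'J_k+\frac{Q^{1/100}}{\log Q}\Big)
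=P'Q'^2(J_k+Q^{-99/100})\log Q .
\]
Now $\Delta\log Q\le\Delta_1$, where $\Delta_1=\min(Q^{4/5},(\log h)^3)$.
Jensen's inequality and Lemma~\ref{lem:energy} give
\[
(\Ex\delta)^{2k}\le C^k\Delta_1\big((3k/B)^k+2Q^{-99/100}\big).
\]

Put $B_0=\min(B,Q)\ge L^{10}$ and choose
$k=4\lceil\log\Delta_1/\log B_0\rceil$. Then $k\ll L/\ell$, so $k\le L$
and $3k/B\le B_0^{-1/2}$. Also
$\Delta_1\le B_0^{k/4}\le B_0\Delta_1\le Q^2$. Therefore
\[
(\Ex\delta)^{2k}\le C^k\big(B_0^{-k/4}+Q^{-1/6}\big)\le2C^kB_0^{-k/48},
\]
and $\Ex\delta\ll B_0^{-1/96}$.
\end{proof}

\section{Bounds for the sawtooth sum}\label{sec:sum}
We now estimate the sum $S$ in \eqref{eq:S}, with $T=h^{1/20}$ and
$\log Z=3L\ell$. For $v\ge0$ let the \emph{block} $\Bcal_v$ be the set of
primes $\rho$ with $2^{v-1}<\log\rho\le2^v$. For $t\ge\log Z$ put
\[
\lambda_t(d,e)=\lambda(de)(d/e)^{1/t}
\]
if no prime factor of $d$ exceeds $\exp t$, and put $\lambda_t(d,e)=0$
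otherwise. This weight is multiplicative, with mass
$m_\rho=\lambda_t(\rho,1)+\lambda_t(1,\rho)$ at the prime $\rho$.
Mertens' estimates give
\begin{equation}\label{eq:mass}
\prod_{\log\rho\le y}(1+m_\rho)\ll y^2\quad(1\le y\le t),\qquad
\prod_{\rho\in\Bcal_v}(1+m_\rho)\ll1,\qquad
\prod_{\log\rho>t}(1+m_\rho)\ll1 .
\end{equation}
If $(d,e)$ occurs in $S$ and no prime factor of $d$ exceeds $\exp t$, then
$\Lambda(de)\ll\lambda_t(d,e)$, because $e\le Zd$.

Let $V_0$ be the least integer with $2^{V_0}\ge\log Z$. For $V>V_0$ let
$S_V$ be the part of $S$ in which the largest prime factor of $d$ lies in
$\Bcal_V$. It is empty unless $2^V\le\log h$. By \eqref{eq:mass} with
$y=t=2^{V_0}$,
\begin{equation}\label{eq:split}
S=\sum_{V>V_0,\ 2^V\le\log h}S_V+O(L^2\ell^2).
\end{equation}

Fix such a $V$, and put $t=2^V$ and $V'=V-11$. Let $A$ be a large absolute
constant, to be chosen below, and let $u$ be the least integer with
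$2^u\ge A^2\ell$. The \emph{type} of a pair $(d,e)$ is the set of integers
$u<v\le V'$ such that $de$ has a prime factor in $\Bcal_v$. Let
$S_V(\Tcal)$ be the part of $S_V$ coming from pairs of type $\Tcal$.

For $v>u$ we have $\frac12\le\sum_{\rho\in\Bcal_v}1/\rho\le1$. A random
prime of $\Bcal_v$ will mean one chosen with probability proportional to
$1/\rho$. It takes the value $\rho$ with probability at most $2/\rho$.

\begin{lemma}\label{lem:type}
There is an absolute constant $C_0\ge1$, independent of $A$, such that
$S_V(\Tcal)\ll\ell^2C_0^{|\Tcal|}$ for every $\Tcal$, and such that the
following holds. Let $v_0,\dots,v_j$ be distinct elements of $\Tcal$. For
$1\le i\le j$ let $\rho_i$ be a random prime of $\Bcal_{v_i}$, let
$R_i=\exp(2^{v_i})$, and choose the $K_i$ so that
$\log M\le4\cdot2^{V'}$. Put $Q_0=\exp(2^{v_0-1})$. If \eqref{eq:hyp2}
and one of {\rm(a)}, {\rm(b)} hold for all $Q_0\le Q\le Q_0^2$, then
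\[
S_V(\Tcal)\ll\ell^2C_0^{|\Tcal|}\min(B,Q_0)^{-1/200}.
\]
\end{lemma}
\begin{proof}
Consider the pairs with no prime factor in the blocks $\Bcal_v$ with
$u<v\le V'$ and $v\notin\Tcal$. By \eqref{eq:mass},
\begin{equation}\label{eq:typemass}
\sum\lambda_t(d,e)\ll\ell^2C^{|\Tcal|}
\end{equation}
over these pairs, where $C$ denotes absolute constants independent of
$A$. This gives the first assertion.

For the second, mark a prime $p\in\Bcal_V$ dividing $d$, and primes
$q\in\Bcal_{v_0}$ and $\rho_i\in\Bcal_{v_i}$ dividing $de$. Let
$(d_0,e_0)$ be the pair that remains when the marked primes are removed,
and put $n_0=d_0e_0$. The number of ways to mark $(d,e)$ is a positive
integer that depends only on $(d_0,e_0)$. We sum over all markings and
divide by this number.

Fix $(d_0,e_0)$, and fix which of $q,\rho_1,\dots,\rho_j$ divide $d$ and
which divide $e$. There are $2^{j+1}$ such choices. The marked primes now
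range freely over the primes of their blocks that do not divide $n_0$,
subject only to $d\le T$ and $e\le Zd$. These two conditions confine $p$
to an interval $I(q,r)$. The product of the marked primes is at most
$\exp(2t)$. So if the sum is not empty, then $n_0\le ZT^2$ and
$e_0\le d_0\exp(3t)$. In particular $\Lambda(n_0)\ll\lambda_t(d_0,e_0)$.
Moreover
\[
\Lambda(de)=\Lambda(n_0)\prod_{\rho\text{ marked}}\frac{w_\rho}{c_\rho},
\qquad 0<\frac{w_\rho}{c_\rho}\le\frac2\rho .
\]
The total weight of the sum over the marked primes is thus
$\ll\Lambda(n_0)C^j$.

Apply \eqref{eq:ET} to this sum with $H=\min(B,Q_0)\le h$. For $\nu\le H$
take $x=\nu h$. Each prime that can occur has been assigned to $d$ or to
$e$, and we call it left or right accordingly. Then
$\e(\nu h\bar e/d)=\e(\theta(pqrn_0))$. Split $p$ and $q$ into dyadic
ranges with $\exp(t/2)\le P\le\min(T,\exp t)$ and $Q_0\le Q\le Q_0^2$.
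Condition \eqref{eq:size} holds because $4ZT^4\le h$. Condition
\eqref{eq:hyp1} holds because
\[
\log(MQ\log h)\le5\cdot2^{V'}+L\le t/200 .
\]
By Proposition~\ref{prop:tri}, each pair of ranges contributes
$\ll\Lambda(n_0)C^jH^{-1/100}/(\log P\log Q)$ to the exponential sum. The
sums of $1/\log P$ and of $1/\log Q$ over the ranges are bounded. Hence
the sum over the marked primes is $\ll\Lambda(n_0)C^jH^{-1/200}$. Finally
sum over $(d_0,e_0)$ by \eqref{eq:typemass}, and use $j<|\Tcal|$.
\end{proof}

\begin{proposition}\label{prop:SV}
For every $V$ in \eqref{eq:split} we have $S_V\ll L\ell^2$.
\end{proposition}
\begin{proof}
Define $C_1\ge1$ by $2^{C_1}=1+C_0$, and take $A=1000C_1$. The sum of
$C_0^{|\Tcal|}$ over the subsets $\Tcal$ of an $n$-element set is
$2^{C_1n}$. Let $u'$ be the least integer with $u'\ge u$ and
$2^{u'}\ge A\log t$. Then $2^{u'-u}\ll L$ and $V\ll L$.

Write $\Tcal=\Tcal_0\cup\Tcal_1\cup\Tcal_2$. Here $\Tcal_0$ consists of
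the elements up to $u'$, the set $\Tcal_1$ consists of the least element
above $u'$ if there is one, and $\Tcal_2$ is the rest. Put
\[
K(v)=\lfloor2^{(V'-v)/2}\rfloor,\qquad
B(\Tcal_2)=\prod_{v\in\Tcal_2}K(v).
\]
Then $\sum_{v\le V'}K(v)2^v\le4\cdot2^{V'}$. For each fixed $\eta>0$,
\begin{equation}\label{eq:count}
\sum_{\Tcal_0,\Tcal_1}C_0^{|\Tcal_0|+|\Tcal_1|}\ll L^{C_1+1},\qquad
\sum_{\Tcal_2}\frac{C_0^{|\Tcal_2|}}{B(\Tcal_2)^\eta}
\le\prod_{v\le V'}\Big(1+\frac{C_0}{K(v)^\eta}\Big)\ll_\eta1 .
\end{equation}
We divide the types into four groups.

First suppose that $B(\Tcal_2)\ge L^A$. Use Lemma~\ref{lem:type} with
$\{v_0\}=\Tcal_1$, $\{v_1,\dots,v_j\}=\Tcal_2$ and $K_i=K(v_i)$. We have
$Q\ge Q_0\ge t^A$ and $L+\log M\le t$, so \eqref{eq:hyp2} holds. Each
$\rho_i$ exceeds $Q$, so $\eta_1+\dots+\eta_j\le2V/Q$ and (b) holds. The
saving is at most
\[
L^{-A/400}B(\Tcal_2)^{-1/400}+t^{-A/200}.
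\]
Sum the first term by \eqref{eq:count}, and the second by
$\sum_\Tcal C_0^{|\Tcal|}\le t^{C_1}$. These types contribute $O(\ell^2)$.

In the other three groups $B(\Tcal_2)<L^A$. By \eqref{eq:count} with
$\eta=1/(2A)$,
\begin{equation}\label{eq:few}
\sum_{B(\Tcal_2)<L^A}C_0^{|\Tcal_2|}\ll L^{1/2}.
\end{equation}

Secondly, suppose that $|\Tcal|\ge2$ and that the least element $v_1$ of
$\Tcal$ satisfies $2^{v_1}\le2^{V'}L^{-2A}$. Use Lemma~\ref{lem:type}
with $j=1$, with $B=K_1=\lceil L^A\rceil$, and with any other
$v_0\in\Tcal$. Then $\log M\le2^{V'}$. The primes of $\Bcal_{v_1}$ exceed
$L^{A^2}\ge2B$, so (a) holds. Since $Q\ge L^{A^2}$ and
$\log M\le B\log Q$, \eqref{eq:hyp2} holds too. The saving is
$L^{-A/200}$. By \eqref{eq:count} and \eqref{eq:few}, these types
contribute $\ll\ell^2L^{C_1+3/2-5C_1}\ll\ell^2$.

Thirdly, suppose that $|\Tcal|\ge2$ and that $2^v>2^{V'}L^{-2A}$ for all
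$v\in\Tcal$. There are then $O(\ell)$ choices of $\Tcal_1$. The set
$\Tcal_0$ can be nonempty only if $t\ll L^{2A+1}$, and in that case
$u'-u\ll1$. So there are $O(1)$ choices of $\Tcal_0$, each of bounded
size. By \eqref{eq:few} and the first bound of Lemma~\ref{lem:type},
these types contribute $O(\ell^3L^{1/2})$.

Finally there are $O(L)$ types with $|\Tcal|\le1$, and each contributes
$O(\ell^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
There are $O(L)$ values of $V$ in \eqref{eq:split}, so $S\ll L^2\ell^2$.
Now apply Proposition~\ref{prop:reduce} and the bound $\Theta(h)\ll L^2$.
\end{proof}

\section{Oscillation of the remainder}\label{sec:omega}
Let $X$ be large, and put
\[
z=\frac{\log X}{100},\qquad N=\prod_{p\le z}p,\qquad T=X^{1/25},\qquad
\log Z=\tfrac72\log\log X\,\log\log\log X .
\]
Then $N\le X^{1/50}$, and $T,Z$ are admissible in
Proposition~\ref{prop:reduce} for all even $h\sim X$. Define
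\[
S^*=\sum_{d\mid N}\ \sum_{e\le Zd}\Lambda_2(de)\psi(2\bar e/d).
\]

\begin{lemma}\label{lem:mean}
The mean of $\Err(h)$ over the integers $h\sim X$ with
$h\equiv\pm2\pmod N$ is $\mp2S^*+O(1)$.
\end{lemma}
\begin{proof}
The odd prime factors of such an $h$ exceed $z$, and there are
$O(\log X/\log z)$ of them. So $\Theta(h)\ll1$, and it suffices to
average $S$. The local factors of $\Lambda_h(n)$ and $\Lambda_2(n)$
differ only at the primes $p>z$ dividing $h$. The difference is at most
$\lambda(p)$ if $p\mid n$, and it is $O(p^{-2})$ otherwise. Multiplying
out gives
\[
\Lambda_h(n)=\sum_{g\mid h}\kappa_n(g),\qquad\kappa_n(1)=\Lambda_2(n),
\qquad\sum_{g\ge1}|\kappa_n(g)|\ll\lambda(n)\tau(n),
\]
where $\kappa_n$ does not depend on $h$ and is supported on squarefree
$g$ coprime to $N$.

Put $d_1=d/(d,N)$. The terms with $g=d_1=1$ give exactly $\pm S^*$. In any
other term $h$ runs through a progression of difference $gN$. Each step
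changes $h\bar e/d$ by a fraction with exact denominator $d_1/(g,d_1)$.
By \eqref{eq:dist}, the mean of $\one_{g\mid h}\psi(h\bar e/d)$ is
\[
\ll\frac1{[g,d_1]}+\frac{TN}X\le(zd_1)^{-1/2}+\frac{TN}X .
\]
Also $\sum_{e\le Zd}\lambda(e)\tau(e)\ll(\log Zd)^2
\ll(\log Z)^2d^{1/\log z}$. Summing over $d$, these terms give
$\ll z^{-1/2}(\log Z)^2(\log z)^2+X^{-1/2}\ll1$.
\end{proof}

\begin{lemma}\label{lem:star}
As $X\to\infty$ we have $S^*=-(\tfrac12\exp(\gamma)+o(1))\log z$.
\end{lemma}
\begin{proof}
For each of $e=1$ and $e=2$ we have $\psi(2\bar e/d)=-\frac12+O(1/d)$ and
\[
\sum_{d\mid N}\Lambda_2(de)=\prod_{3\le p\le z}\frac p{p-1}
\prod_{p>z}c_p=(\tfrac12\exp(\gamma)+o(1))\log z .
\]
These two values of $e$ give the main term.

Fix a large $E_0$. For $3\le e\le E_0$ and $d\ge3$, reciprocity gives
$\psi(2\bar e/d)=-\psi(2\bar d/e)+2/(de)$. The odd function
$d\mapsto\psi(2\bar d/e)$ is a linear combination of nonprincipal
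characters $\chi$ modulo $e$. For each of them
$\sum_{d\mid N}\Lambda_2(de)\chi(d)$ is bounded as $z\to\infty$, since it
is an Euler product and $\sum_p\chi(p)/p$ converges. So these $e$
contribute $O_{E_0}(1)$.

Divide the remaining terms into ranges $d\sim D$, $e\sim E$ with $D\ge1$
and $E\ge E_0$. Those with $E\ge D^{3/4}$ contribute $O(1)$ in total, by
Lemma~\ref{lem:row} with $h=2$ and $\sigma=1/4$. Let $E<D^{3/4}$, so that
the condition $e\le Zd$ is automatic. Once $(e,6)$ is fixed, we have
$\Lambda_2(de)=\alpha_d\beta_e\one_{(d,e)=1}$ with
$0\le\alpha_d\ll\lambda(d)$ and $0\le\beta_e\ll\lambda(e)$. For $e\ne e'$
we have $(2\nu(e-e'),ee')\le2\nu(e,e')^2$. Opening the square and using
\eqref{eq:weil} modulo $ee'$ gives
\[
\frac1D\sum_{d\sim D}\bigg|\sum_{\substack{e\sim E\\(e,d)=1}}
\beta_e\,\e(-2\nu\bar d/e)\bigg|^2
\ll\nu E^\varepsilon\Big(\frac1E+\frac ED\Big)\ll\nu E^{-1/4}.
\]
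Put $Y_D=\sum_{d\sim D,\,d\mid N}d\lambda(d)^2$. Since
$\e(2\nu\bar e/d)=\e(-2\nu\bar d/e)+O(\nu/(DE))$, the Cauchy--Schwarz
inequality and \eqref{eq:ET} with $H=E^{1/12}$ bound the contribution of
this range by $O(Y_D^{1/2}E^{-1/12})$. By Cauchy--Schwarz again,
\[
\sum_DY_D^{1/2}\le\Big(\sum_DD^{-1/\log z}\Big)^{1/2}
\Big(\sum_{d\mid N}\lambda(d)^2d^{1+1/\log z}\Big)^{1/2}\ll\log z .
\]
The terms with $e>E_0$ therefore give $O(1+E_0^{-1/12}\log z)$. Since
$E_0$ is arbitrary, the lemma follows.
\end{proof}

For $h\sim X$ we have $\log z=\log\log h+O(1)$. Lemmas~\ref{lem:mean}
and~\ref{lem:star} thus prove Theorem~\ref{th:omega}.

\section{Passing to longer tuples}\label{sec:k}
For $k=3$, Theorem~\ref{th:k} is Theorem~\ref{th:main}. So let
$m=k-2\ge2$ and $H=h-1$, and put $q=\prod_{p\le h^m}p$ and
$\xi=q/\varphi(q)\ll\log h$. Let $n$ be uniformly distributed modulo $q$,
and define
\[
X=\#\{1\le a\le H:(n+a,q)=1\},\qquad Y=\xi X-H .
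\]
Let $\Phi$ be the indicator of the event $(n(n+h),q)=1$, divided by its
probability. Then $\Ex\Phi=1$ and $0\le\Phi\ll(\log h)^2$.

If $\mathcal H\subset[0,h]$ has at most $k$ elements, then all elements of
$n+\mathcal H$ are coprime to $q$ with probability
$\xi^{-\#\mathcal H}\Sg(\mathcal H)(1+O(h^{-m}))$. The product
$X(X-1)\cdots(X-m+1)$ counts ordered $m$-tuples of distinct shifts. Hence
\begin{equation}\label{eq:fact}
\frac{m!\,A_k(h)}{\Sigma(h)}=(1+O(h^{-m}))\,
\Ex\Big[\Phi\prod_{i=0}^{m-1}(H+Y-i\xi)\Big],
\end{equation}
and in the same way $\Ex[\Phi Y]=A_3(h)/\Sigma(h)-H+O(1/h)$.

We use three known results. The first is the moment bound of Montgomery
and Vaughan \cite{MV}, recalled before Theorem~1 of \cite{MS}. For fixed
even $j$ it gives $\Ex Y^j\ll H^{j/2}\xi^{O_j(1)}$. So
$\Ex[\Phi|Y|^j]\ll h^{j/2+\varepsilon}$ for $1\le j\le m$. The second is
Goldston's formula for pairs \cite[(48)]{MS}, which gives
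\begin{equation}\label{eq:pairs}
\begin{split}
\Ex Y^2-\xi H&=\sum_{\substack{1\le a,b\le H\\a\ne b}}\Sg(\{a,b\})-H^2+O(1)\\
&=-h\log h+(1-\gamma-\log2\pi)h+O(h^{1/2+\varepsilon}).
\end{split}
\end{equation}
The third is \cite[Lemma~1]{MV}, also stated as \cite[Lemma~1]{MS}. Let
$r_1,r_2,r_3$ be squarefree with least common multiple $r$, and suppose
that each prime factor of $r$ divides at least two of them. Then for all
functions $G_i$ on $\mathbb R/\mathbb Z$,
\begin{equation}\label{eq:MV}
\bigg|\sum_{\substack{b_i\bmod r_i\\\sum b_i/r_i\in\mathbb Z}}\
\prod_{i=1}^3G_i(b_i/r_i)\bigg|
\le\frac1r\prod_{i=1}^3
\Big(r_i\sum_{b\bmod r_i}|G_i(b/r_i)|^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:var}
We have $\Ex[\Phi Y^2]=\Ex Y^2+O(h^{3/4+\varepsilon})$.
\end{lemma}
\begin{proof}
Both $Y$ and $\Phi-1$ have mean zero. Expand them in the characters
$\e(\alpha n)$, where $\alpha$ has exact denominator $s\mid q$ with $s>1$.
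The coefficient of $Y$ is
$\frac{\mu(s)}{\varphi(s)}\sum_{a=1}^H\e(a\alpha)$. The coefficient of
$\Phi$ is a product over $p\mid s$ of factors of size at most
$\nu_p/(p-\nu_p)\le6/p$, where $\nu_p=\nu_p(\{0,h\})$. Hence
\[
|\widehat Y(\alpha)|\le\frac{\tau(s)}s\min(h,\|\alpha\|^{-1}),\qquad
|\widehat\Phi(\alpha)|\le\frac{\tau(s)^3}s .
\]
Summing over the fractions with exact denominator $s$ gives
\[
s\sum_\alpha|\widehat Y(\alpha)|^2\ll\tau(s)^2h,\qquad
s\sum_\alpha|\widehat\Phi(\alpha)|^2\le\tau(s)^6 .
\]
The first bound gains a factor $O(h^{-1/2})$ if we require
$\|\alpha\|>h^{-1/2}$. The second gains the same factor if we require
$\|\alpha\|\le2h^{-1/2}$, because $\alpha\ne0$.

Now $\Ex[(\Phi-1)Y^2]$ is the sum of
$\widehat Y(\alpha_1)\widehat Y(\alpha_2)\widehat\Phi(\alpha_3)$ over
nonzero $\alpha_i\in\mathbb R/\mathbb Z$ with sum zero. In every term,
either $\|\alpha_1\|>h^{-1/2}$, or $\|\alpha_2\|>h^{-1/2}$, or
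$\|\alpha_3\|\le2h^{-1/2}$. No prime can divide exactly one of the three
denominators. By \eqref{eq:MV}, a triple of denominators with least
common multiple $r$ contributes $O(h^{3/4}\tau(r)^5/r)$. There are at most
$\tau(r)^3$ such triples, and
$\sum_{r\mid q}\tau(r)^8/r\ll(\log h)^{256}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:k}]
Expand the product in \eqref{eq:fact} in powers of $H$. By the moment
bounds,
\[
\frac{m!\,A_k(h)}{\Sigma(h)}=H^m+mH^{m-1}\Ex[\Phi Y]
+\binom m2H^{m-2}\big(\Ex[\Phi Y^2]-\xi H\big)+O(h^{m-3/2+\varepsilon}).
\]
The first two terms equal
$h^m+mh^{m-1}(\Err(h)-\log h)+O(h^{m-2+\varepsilon})$. By
Lemma~\ref{lem:var} and \eqref{eq:pairs}, the third equals
\[
\binom m2h^{m-1}(1-\gamma-\log2\pi-\log h)+O(h^{m-5/4+\varepsilon}).
\]
Since $m+\binom m2=\binom{k-1}2$, this is the precise form of the theorem.
The first form then follows from Theorem~\ref{th:main}.
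\end{proof}

\begin{thebibliography}{99}
\bibitem{BR} M. Beck and S. Robins, \emph{Computing the Continuous
Discretely}, 2nd ed., Springer, 2015.
\bibitem{BG} J. Bourgain and M. Z. Garaev, Kloosterman sums in residue
rings, \emph{Acta Arith.} 164 (2014), 43--64.
\bibitem{ES} P. Erd\H os and H. N. Shapiro, On the changes of sign of a
certain error function, \emph{Canad. J. Math.} 3 (1951), 375--385.
\bibitem{FW} S. Feng and X. Wu, The $k$-tuple jumping champions among
consecutive primes, arXiv:1108.3680.
\bibitem{Ga} P. X. Gallagher, A larger sieve, \emph{Acta Arith.} 18
(1971), 77--81.
\bibitem{GL} D. A. Goldston and A. H. Ledoan, The jumping champion
conjecture, \emph{Mathematika} 61 (2015), 719--740.
\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method
of Exponential Sums}, Cambridge University Press, 1991.
\bibitem{HL} G. H. Hardy and J. E. Littlewood, Some problems of `Partitio
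numerorum'; III, \emph{Acta Math.} 44 (1923), 1--70.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory},
American Mathematical Society, 2004.
\bibitem{Ka} A. A. Karatsuba, Fractional parts of functions of a special
form, \emph{Izv. Math.} 59 (1995), 721--740.
\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution
of Sequences}, Wiley, 1974.
\bibitem{MS} H. L. Montgomery and K. Soundararajan, Primes in short
intervals, \emph{Comm. Math. Phys.} 252 (2004), 589--617.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, On the distribution of
reduced residues, \emph{Ann. of Math.} 123 (1986), 311--333.
\bibitem{ORW} A. Odlyzko, M. Rubinstein and M. Wolf, Jumping champions,
\emph{Experiment. Math.} 8 (1999), 107--118.
\bibitem{OA} OpenAI, Short Egyptian fractions, preprint (2026),
\texttt{github.com/openai/math}.
\bibitem{U} B. U\u{g}urdo\u{g}an, Fixed-endpoint triple singular series
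along a dyadic family, arXiv:2611.37224.
\end{thebibliography}
\end{document}
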